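\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\df}{\stackrel{\rm def}{=}}
\newcommand{\prob}[1]{{\bf P}\!\left[#1\right]}
\newcommand{\expect}[1]{{\bf E}\!\left[#1\right]}

\title{On the Number of Independent Transversals in Graphs with an Odd Number of Parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1975, Bollob\'as, Erd\H os and Szemer\'edi studied which bound on the maximum degree forces an independent transversal in an $r$-partite graph with parts of size $n$, and how many such transversals it forces. The threshold is now known to be $\alpha_rn$, where $\alpha_r=k/(2k-1)$ and $k=\lfloor r/2\rfloor$. For maximum degree $\alpha_rn-t$, the minimum number of independent transversals has order $t^3$ if $r=3$, and order $tn^{r-1}$ if $r$ is even (Tang and Zhao, 2025).

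\bigskip
We settle all remaining cases. For every odd $r\geq 5$ and maximum degree $\alpha_rn-t$ with $t>0$, we prove that:
\begin{itemize}
\item the minimum number of independent transversals is $\Theta_r(t^2n^{r-2})$;
\item if $s\geq 2$ and $t\geq C_{r,s}n^{1-1/s}$, then there is an independent set with $s$ vertices in every part.
\end{itemize}
The exponent $1-1/s$ is optimal for $s=2,3$.
\end{abstract}

\section{Introduction}

In the paper \cite{BES}, Bollob\'as, Erd\H os and Szemer\'edi took up a multipartite version of Tur\'an's problem proposed by Erd\H os \cite{Erd}. How large must the minimum degree of a balanced $r$-partite graph be to force a copy of $K_r$, and how many copies does it then force? These questions are usually stated for the $r$-partite complement, where a copy of $K_r$ becomes an {\em independent transversal}, that is, an independent set with one vertex in each part.

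More precisely, let $f_r(n,\Delta)$ be the minimum number of independent transversals in an $r$-partite graph with parts of size $n$ and maximum degree at most $\Delta$. Let
$$
k\df\lfloor r/2\rfloor,\qquad \alpha_r\df\frac{k}{2k-1},\qquad t\df\alpha_rn-\Delta .
$$
The first question was answered by Graver (see \cite{BES}), Jin \cite{Jin1}, Haxell \cite{Hax2}, Szab\'o and Tardos \cite{SzT}, and finally Haxell and Szab\'o \cite{HaS}: we have $f_r(n,\Delta)>0$ if and only if $t>0$.

The answer to the second question depends on the parity of $r$. Write
$$
f_r(n)\df f_r(n,\lceil\alpha_rn\rceil-1)
$$
for the first non-zero value. Clearly, $f_2(n)=n$. It was shown in \cite{BES} that $f_3(n)=4$ for $n\geq 4$, and that $t^3\leq f_3(n,\Delta)\leq 4t^3$ for $n\geq 5t$; see Fang and Xu \cite{FaX} for recent work on these constants. Jin \cite{Jin2} proved $f_4(n)=\Theta(n^3)$. Haxell and Szab\'o \cite{HaS} conjectured that $f_r(n)=\Theta(n^{r-1})$ for all even $r$. For odd $r$ they predicted only the upper bound $O(n^{r-2})$. Tang and Zhao \cite{TaZ} confirmed the even case in the stronger form $f_r(n,\Delta)=\Theta(tn^{r-1})$, for large $n$ and $t=o(n)$. As far as we know, the order of magnitude of $f_r(n)$ had not been determined for any odd $r\geq 5$.

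A closely related question from \cite{BES} asks for an independent set with $s$ vertices in each part. For $r=2$ this is the Zarankiewicz problem, and $t\geq Cn^{1-1/s}$ suffices \cite{KST}. Di Braccio and Illingworth \cite{DiI} proved that the same condition suffices for $r=3$ (see also \cite{CHL}), and Tang and Zhao \cite{TaZ} proved it for even $r$. Again, this leaves the odd values $r\geq 5$.

\medskip
We answer both questions for these values. Theorems \ref{upper} and \ref{main} below show that for every odd $r\geq 5$:
\begin{enumerate}
\item $f_r(n,\Delta)=\Theta_r(t^2n^{r-2})$ for all $n$ and all $\Delta<\alpha_rn$; in particular, $f_r(n)=\Theta_r(n^{r-2})$;
\item $t\geq C_{r,s}n^{1-1/s}$ forces an independent set with $s$ vertices in each part.
\end{enumerate}
So the bound predicted by Haxell and Szab\'o holds, and it is attained for every odd $r$ except $3$.

\bigskip
The counting scheme is taken from Razborov's work on Tur\'an's $(3,4)$-problem \cite[\S 4.2]{Raz}. He starts from a pure existence statement, namely that an acyclic orientation has a sink. Applying it again after the vertices found so far have been removed, he obtains, for every $x$, a set of measure $x$ consisting of vertices whose degree deviates by at least $\delta-x$. Integration over $x$ then gives the optimal power of $\delta$. In our setting the existence statement is the Haxell--Szab\'o theorem. The degrees are taken in the auxiliary graph of {\em rich pairs}, which are the pairs of vertices lying in $\Omega(n^{r-2})$ independent transversals. Both parts of the main result follow from the resulting profile of degrees (Lemma \ref{peeling}).

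For this scheme to apply, every independent transversal must contain a rich pair. We prove this whenever $\Delta/n$ stays below $r/(2r-3)$ (Theorem \ref{rich}), by running Haxell's alternating tree argument \cite{Hax1,Hax2} inside a random sample of bounded size. The inequality $\alpha_r<r/(2r-3)$ fails only for $r=3$, which explains why that case behaves differently. An analogous statement for cliques in general graphs of large minimum degree is due to Fox and Wigderson \cite{FoW}; their degree condition does not hold for the graphs considered here.

\medskip
Section \ref{prel} collects the known results we use and states our theorems. Section \ref{warm} gives the construction. The lower bounds are proved in Section \ref{main:sec}, and Section \ref{concl} lists what remains open.

\section{Preliminaries} \label{prel}

Let $[r]\df\{1,\ldots,r\}$. An {\em $(r,n,\Delta)$-graph} is an $r$-partite graph with specified parts $V_1,\ldots,V_r$, each of size $n$, and maximum degree at most $\Delta$. Here $n\geq 1$ and $\Delta\geq 0$ are integers. We abbreviate ``independent transversal'' to {\em IT}. Along with $k,\alpha_r$ and $t$, we use the integer
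\begin{equation} \label{theta}
\theta\df kn-(2k-1)\Delta=(2k-1)t.
\end{equation}

Our main theorems rely on the following two results.

\begin{proposition}[\cite{HaS}] \label{HS}
Let $r\geq 3$ be odd. If $\Delta<\alpha_rn=\frac{(r-1)n}{2(r-2)}$, then every $(r,n,\Delta)$-graph has an IT.
\end{proposition}

\begin{proposition}[\cite{KST}] \label{KST}
A $K_{s,s}$-free bipartite graph with sides of sizes $u$ and $n$ has at most $(s-1)^{1/s}un^{1-1/s}+(s-1)n$ edges.
\end{proposition}

We also use the Chernoff bound. If $Y$ is a sum of independent $\{0,1\}$-valued random variables, $\expect{Y}\leq\mu$ and $\lambda>0$, then
\begin{equation} \label{chernoff}
\prob{Y\geq\mu+\lambda}\leq\exp\left(-\frac{\lambda^2}{2(\mu+\lambda/3)}\right).
\end{equation}

\subsection{Blocks}

All our examples are assembled from copies of one graph, which is essentially one half of the construction of Szab\'o and Tardos \cite{SzT}.

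\begin{fact} \label{block}
Let $k,\Delta\geq 1$, and assume that $\theta=kn-(2k-1)\Delta\geq 1$. Then there is a $(k,n,\Delta)$-graph with a set $A$ of $\Delta+\theta$ isolated vertices such that every IT meets $A$, and some IT meets $A$ in exactly one vertex.
\end{fact}

\begin{proof}
Reserve a vertex $x\in V_k$. For $i\in[k-1]$ choose $C_i\subseteq V_i$ of size $\Delta$. Then, for $i=k-1,k-2,\ldots,1$, choose a set $D_i\subseteq V_{i+1}\cup\ldots\cup V_k$ of $\Delta$ vertices not used so far. This is possible: with $\ell=k-i$, the number of unused vertices in these parts is $\ell n-2(\ell-1)\Delta-1$, and this is at least $\Delta$ because
$$
\Delta<\frac{kn}{2k-1}\leq\frac{\ell n}{2\ell-1}.
$$
Join $C_i$ completely to $D_i$ for every $i$. Let $A$ consist of all vertices outside these sets, so that $x\in A$ and $|A|=kn-2(k-1)\Delta=\Delta+\theta$.

Suppose that an IT $\{v_1,\ldots,v_k\}$, with $v_i\in V_i$, avoids $A$. Then $v_1\in C_1$. If $v_1\in C_1,\ldots,v_{i-1}\in C_{i-1}$, then $v_i\notin D_1\cup\ldots\cup D_{i-1}$. For $i<k$ this forces $v_i\in C_i$, and for $i=k$ it is a contradiction. Finally, $x$ together with one vertex from each $C_i$ forms an IT.
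\end{proof}

We call this graph a {\em block}, and $A$ its {\em key set}.

\subsection{Main results and related problems}

In our notation, the two questions read as follows.

\begin{problem}[\cite{Erd,BES,HaS}] \label{p1}
Determine the order of magnitude of $f_r(n,\Delta)$ for $\Delta<\alpha_rn$.
\end{problem}

\begin{problem}[cf.\ \cite{BES,DiI,TaZ}] \label{p2}
How large must $t$ be so that every $(r,n,\Delta)$-graph has an independent set with $s$ vertices in each part?
\end{problem}

We prove the following.

\begin{theorem} \label{upper}
If $r\geq 5$ is odd and $t=\alpha_rn-\Delta>0$, then
$$
f_r(n,\Delta)\leq 4r^4t^2n^{r-2}.
$$
\end{theorem}

\begin{theorem} \label{main}
For every odd $r\geq 5$ and every $s\geq 2$ there are constants $c_r,C_{r,s}>0$ such that every $(r,n,\Delta)$-graph $G$ with $t=\alpha_rn-\Delta>0$ has the following properties.
\begin{enumerate}
\item[\rm (a)] $G$ has at least $c_rt^2n^{r-2}$ ITs.
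\item[\rm (b)] If $t\geq C_{r,s}n^{1-1/s}$, then $G$ has an independent set with $s$ vertices in each part.
\end{enumerate}
\end{theorem}

For $\Delta=\lceil\alpha_rn\rceil-1$ we have $\frac1{2k-1}\leq t\leq 1$ by \eqref{theta}. Hence $f_r(n)=\Theta_r(n^{r-2})$ for every odd $r\geq 5$.

The proof of Theorem \ref{main} goes through the next statement, which also applies above the threshold $\alpha_rn$.

\begin{theorem} \label{rich}
For every $r\geq 3$ and $\epsilon>0$ there is $c=c(r,\epsilon)\in(0,1)$ with the following property. If $\Delta\leq\left(\frac r{2r-3}-\epsilon\right)n$, then every IT of an $(r,n,\Delta)$-graph contains two vertices that lie together in at least $cn^{r-2}$ ITs.
\end{theorem}

\section{Warm-up: proof of Theorem \ref{upper}} \label{warm}

Let $r=2k+1$. If $\theta>n/(4k)$, then the trivial bound already gives
$$
f_r(n,\Delta)\leq n^r\leq 16k^2\theta^2n^{r-2}\leq 4r^4t^2n^{r-2}.
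$$
So assume $\theta\leq n/(4k)$. By \eqref{theta},
$$
\Delta-\frac n2=\frac{n/2-\theta}{2k-1}\geq\theta .
$$
Since $\Delta$ and $\theta$ are integers, this implies
\begin{equation} \label{room}
\lceil n/2\rceil+\theta\leq\Delta.
\end{equation}

Take two disjoint blocks with key sets $A$ and $A'$; they account for $2k$ parts. Split the last part into sets $B$ and $B'$ of size at most $\lceil n/2\rceil$. Choose $T\subseteq A$ and $T'\subseteq A'$ of size $\theta$, and add all edges
$$
\text{between }A\setminus T\text{ and }B\cup T',\qquad
\text{between }A'\setminus T'\text{ and }B'\cup T.
$$
These two complete bipartite graphs are vertex-disjoint, and all their vertices were previously isolated. By \eqref{room}, each of their sides has at most $\Delta$ vertices. So we obtain an $(r,n,\Delta)$-graph.

Every IT contains vertices $a\in A$, $a'\in A'$ and $b\in B\cup B'$. Suppose that $a\notin T$. Then $a'\notin T'$, and therefore $b$ is adjacent to $a$ or to $a'$, a contradiction. Thus $a\in T$, and by symmetry $a'\in T'$. It follows that the number of ITs is at most
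$$
\theta^2n^{r-2}=(r-2)^2t^2n^{r-2}.
$$
This proves Theorem \ref{upper}.

\section{Proof of Main Result} \label{main:sec}

In the graph just constructed, all ITs pass through one of the $\theta^2$ pairs in $T\times T'$. We will show that the ITs of any graph below the threshold are similarly concentrated on rich pairs, and that $\Omega(t^2)$ such pairs are always needed. First we give two examples that mark the limits of the argument.

The first shows that the constant $r/(2r-3)$ in Theorem \ref{rich} cannot be increased when $r$ is divisible by $3$.

\begin{example} \label{three}
Let $r=3\ell$, and choose $n$ and $\Delta\geq 1$ with $\ell n-(2\ell-1)\Delta=1$; there are infinitely many such choices. Take three blocks with $\ell$ parts each and with key sets $A_a$, $a\in\mathbb Z_3$. Let $x_a\in A_a$ be such that some IT of the $a$th block meets $A_a$ only in $x_a$. Join $x_a$ to all of $A_{a+1}\setminus\{x_{a+1}\}$ for each $a$, and join $A_0\setminus\{x_0\}$ completely to $A_1\setminus\{x_1\}$.

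The maximum degree is at most $\Delta+1\leq\frac{rn}{2r-3}+1$, and the graph has an IT. Every IT meets $A_0$ and $A_1$, so it contains $x_0$ or $x_1$. An IT that contains $x_a$ must also contain $x_{a+1}$. Hence every IT contains $x_0,x_1,x_2$, and there are at most $n^{r-3}$ ITs in total.
\end{example}

The second example shows that the exponent in Theorem \ref{main}(b) is optimal for $s=2,3$. It is the natural construction for an even number of parts (cf.\ \cite{TaZ}), with one idle part added.

\begin{example}
Let $r=2k+1$ and $N=\Delta+\theta$. Suppose that there is a $K_{s,s}$-free bipartite graph $F$ with sides of size $N$ and minimum degree at least $\theta$. Take two blocks, place the bipartite complement of $F$ between their key sets, and add a part of isolated vertices. The result is an $(r,n,\Delta)$-graph.

Consider an independent set with $s$ vertices in every part. In each block, its $s$ vertices in some part must all lie in the key set, since otherwise it would contain an IT of the block avoiding the key set. This gives a copy of $K_{s,s}$ in $F$, so no such independent set exists.

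For $s=2,3$ and all large $N$, one can choose $F$ with minimum degree $\Omega(N^{1-1/s})$. For instance, take a random induced subgraph of one of the regular graphs arising from finite geometries \cite{KST,Bro}. Since $N\geq n/2$, this allows $t=\Omega(n^{1-1/s})$.
\end{example}

The proof has three steps. In Section \ref{finding_pair} we prove Theorem \ref{rich}. In Section \ref{finding_degree} we study the degrees in the graph of rich pairs and deduce part (a). In Section \ref{finding_blowup} we deduce part (b).

\subsection{Finding a rich pair} \label{finding_pair}

Informally, we take an arbitrary IT and try to trade its vertices, one at a time, for vertices of a random sample. As long as at least three of the original vertices remain, their parts leave enough room for an alternating tree to make one more trade. Vertices of the sample are typical, so the two original vertices that survive must have many extensions.

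We begin with the deterministic part. It is Haxell's argument \cite{Hax1,Hax2}, started from several parts at once.

\begin{lemma} \label{exchange}
Let $r\geq 3$, and let $H$ be an $r$-partite graph with parts $W_i\cup\{x_i\}$, where $|W_i|=m$ and $x_i\notin W_i$. Put $W=\bigcup_iW_i$ and $X=\{x_1,\ldots,x_r\}$. Assume that $X$ is independent and that every vertex of $H$ has fewer than $\frac{rm}{2r-3}$ neighbors in $W$. Then $H$ has an IT containing exactly two vertices of $X$.
\end{lemma}

\begin{proof}
The set $X$ is itself an IT. So it suffices to show that an IT with exactly $j\geq 3$ vertices in $X$ yields an IT with exactly $j-1$ vertices in $X$.

Let these $j$ vertices be $X_J=\{x_i: i\in J\}$, and let $W'$ be the set of vertices of $W$ that have no neighbor in $X_J$. A {\em base} is an independent set $S\subseteq W'$ consisting of one vertex from each $W_i$ with $i\notin J$. By assumption, a base exists; it is empty if $j=r$.

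If $S$ is a base and some $w\in W'\cap W_i$ with $i\in J$ has no neighbor in $S$, then $S\cup\{w\}\cup(X_J\setminus\{x_i\})$ is the required IT. We may therefore assume, for a contradiction, that
\begin{equation} \label{stuck}
\text{every vertex of }W'\cap\bigcup_{i\in J}W_i\text{ has a neighbor in every base.}
\end{equation}

Consider a base $S$ and vertices $w_1,\ldots,w_\ell\in W'$, where $\ell\geq 0$. Let $B_a$ be the set of neighbors of $w_a$ in $S$. We use the following terms for the sequence $(S;w_1,\ldots,w_\ell)$.
\begin{itemize}
\item A set $W_i$ is {\em reached} if $i\in J$ or $W_i$ meets $B_1\cup\ldots\cup B_\ell$.
\item A vertex $w\in W'$ is {\em available} if it lies in a reached set and has no neighbor in $\{w_1,\ldots,w_\ell\}\cup B_1\cup\ldots\cup B_\ell$.
\item The sequence is a {\em chain} if, for every $a\in[\ell]$, we have $B_a\neq\emptyset$ and $w_a$ is available for $(S;w_1,\ldots,w_{a-1})$.
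\end{itemize}
In a chain the sets $B_a$ are non-empty and pairwise disjoint. Hence $q\df\sum_a|B_a|$ satisfies $\ell\leq q\leq r-j$.

We claim that every chain has an available vertex. The reached sets contain exactly $(j+q)m$ vertices. Such a vertex is available unless it has a neighbor in
$$
X_J\cup\{w_1,\ldots,w_\ell\}\cup B_1\cup\ldots\cup B_\ell ,
$$
and this set has at most $j+2q$ elements. Since $j\geq 3$ and $j+q\leq r$,
\begin{equation} \label{count}
\frac{j+2q}{j+q}=2-\frac j{j+q}\leq\frac{2r-3}r .
\end{equation}
So fewer than $(j+2q)\frac{rm}{2r-3}\leq(j+q)m$ vertices are excluded, which proves the claim.

Choose a chain whose {\em signature} $(|B_1|,\ldots,|B_\ell|,\infty)$ is lexicographically minimal, and denote this signature by $\sigma=(b_1,\ldots,b_L,\infty)$. An available vertex of this chain has no neighbor in its base, because otherwise appending that vertex would give a chain with a smaller signature.

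Consequently, there exist a chain $(S;w_1,\ldots,w_\ell)$ and a vertex $w$ such that
\begin{enumerate}
\item[(i)] $\ell\leq L$, and $|B_a|=b_a$ for all $a\in[\ell]$;
\item[(ii)] $w$ is available and has no neighbor in $S$.
\end{enumerate}
Choose them with $\ell$ as small as possible. By \eqref{stuck}, the set $W_i$ containing $w$ has $i\notin J$. As $W_i$ is reached, it contains a vertex $v\in B_a$ for some $a\in[\ell]$.

By (ii), $S'\df(S\setminus\{v\})\cup\{w\}$ is a base. The vertex $w$ is adjacent to none of $w_1,\ldots,w_a$, and $v$ belongs to none of $B_1,\ldots,B_{a-1}$. So the neighborhoods of $w_1,\ldots,w_a$ in $S'$ are
$$
B_1,\ \ldots,\ B_{a-1},\ B_a\setminus\{v\}.
$$
If $B_a\neq\{v\}$, then $(S';w_1,\ldots,w_a)$ is a chain whose signature is smaller than $\sigma$. If $B_a=\{v\}$, then the chain $(S';w_1,\ldots,w_{a-1})$ and the vertex $w_a$ satisfy (i) and (ii), contrary to the minimality of $\ell$. Both cases are impossible.
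\end{proof}

\begin{proof}[Proof of Theorem \ref{rich}]
Let $\gamma\df\frac r{2r-3}\leq 1$, and choose a positive integer $m=m(r,\epsilon)$ such that
\begin{equation} \label{m}
r(m+1)\exp(-\epsilon^2m/2)\leq\frac 12 .
\end{equation}
Fix an $(r,n,\Delta)$-graph $G$ with $\Delta\leq(\gamma-\epsilon)n$ and an IT $X=\{x_1,\ldots,x_r\}$, where $x_i\in V_i$.

For each $i$, draw $m$ vertices from $V_i$ uniformly at random, all $rm$ draws being independent. Let $W_i$ consist of $m$ new vertices, which are copies of the vertices drawn from $V_i$. Different draws give different copies even when their outcomes coincide. Let $H$ be the $r$-partite graph with parts $W_i\cup\{x_i\}$ and adjacency inherited from $G$.

Fix one of the $r(m+1)$ vertices of $H$, and condition on the vertex of $G$ that it represents. Its number of neighbors in $W=\bigcup_iW_i$ is then a sum of independent indicators with expectation at most $m\Delta/n\leq(\gamma-\epsilon)m$. By \eqref{chernoff}, this number is at least $\gamma m$ with probability at most $\exp(-\epsilon^2m/2)$. By \eqref{m}, the graph $H$ satisfies the assumptions of Lemma \ref{exchange} with probability at least $1/2$.

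For $i<j$, let $\rho_{ij}n^{r-2}$ be the number of ITs of $G$ that contain $x_i$ and $x_j$. The expected number of ITs of $H$ that meet $X$ exactly in $\{x_i,x_j\}$ equals $\rho_{ij}m^{r-2}$. Lemma \ref{exchange} therefore gives
$$
\sum_{i<j}\rho_{ij}m^{r-2}\geq\frac 12 .
$$
Hence some $\rho_{ij}$ is at least $c(r,\epsilon)\df\frac1{r(r-1)m^{r-2}}$.
\end{proof}

\subsection{Finding vertices in many rich pairs} \label{finding_degree}

From now on $r\geq 5$ is odd, and $G$ is an $(r,n,\Delta)$-graph with $t=\alpha_rn-\Delta>0$. Note that $t\leq\alpha_rn<n$. We have
\begin{equation} \label{gap}
\epsilon_r\df\frac r{2r-3}-\alpha_r=\frac{r-3}{(2r-3)(2r-4)}>0;
\end{equation}
this is the point at which the case $r=3$ drops out.

Let $c=c(r,\epsilon_r)$ be the constant from Theorem \ref{rich}. Call a pair of vertices {\em rich} if it lies in at least $cn^{r-2}$ ITs of $G$, and let $P$ be the graph of rich pairs. It is $r$-partite with the same parts as $G$. By Theorem \ref{rich}, every IT of $G$ contains an edge of $P$. In other words,
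\begin{equation} \label{noit}
G\cup P\text{ has no IT.}
\end{equation}

By Proposition \ref{HS}, some vertex must then have degree at least $t$ in $P$. Following \cite[\S 4.2]{Raz}, we remove the vertices of highest degree and apply the same argument to what is left.

\begin{lemma} \label{peeling}
For every integer $x$ with $0\leq x<t$, some part contains $x+1$ vertices of degree at least $t-x$ in $P$.
\end{lemma}

\begin{proof}
From each part delete $x$ vertices of the largest degree in $P$. The remaining vertices induce in $G\cup P$ an $r$-partite graph with parts of size $n-x\geq 1$, and by \eqref{noit} it has no IT. By Proposition \ref{HS}, it has a vertex $v$ of degree at least
$$
\alpha_r(n-x)=\Delta+t-\alpha_rx\geq\Delta+t-x.
$$
At most $\Delta$ of the edges at $v$ belong to $G$, so $v$ has degree at least $t-x$ in $P$. The same is true of the $x$ vertices deleted from the part of $v$.
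\end{proof}

Let $d_0\geq d_1\geq\ldots$ be the degree sequence of $P$. Lemma \ref{peeling} gives $d_x\geq t-x$ for $0\leq x<t$. Therefore,
$$
2|E(P)|\geq\sum_{0\leq x<t}(t-x)\geq\int_0^t(t-x)\,dx=\frac{t^2}2 .
$$
Every edge of $P$ lies in at least $cn^{r-2}$ ITs, and every IT contains at most $\binom r2\leq r^2/2$ edges of $P$. So the number of ITs of $G$ is at least
$$
\frac{c}{2r^2}\,t^2n^{r-2}.
$$
This proves part (a) of Theorem \ref{main}.

\subsection{Finding a blow-up} \label{finding_blowup}

For part (b), the number of rich pairs is not enough. We also need to know that many of them meet a small set of vertices, and Lemma \ref{peeling} provides this. The closing appeal to Proposition \ref{KST} with sides of very different sizes is the same as in \cite{CHL,DiI}.

Let
$$
\eta\df\frac 12\,c^{\,s^{r-2}},\qquad C=C_{r,s}\df\frac{8rs^2}{\eta},
$$
and assume that $t\geq Cn^{1-1/s}$. Since $t<n$, we have $n\geq C^s\geq C$.

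Apply Lemma \ref{peeling} with $x=\lfloor t/2\rfloor$. After renumbering the parts, we obtain a set $U\subseteq V_1$ with $|U|>t/2$ whose vertices all have degree at least $t/2$ in $P$. Renumbering the other parts if necessary, we may assume that the set $E$ of rich pairs between $U$ and $V_2$ satisfies
$$
|E|\geq\frac{|U|t}{2r}.
$$

For $e\in E$, let $L_e\subseteq V_3\times\ldots\times V_r$ be the set of tuples that extend $e$ to an IT. Its density is at least $c$. For $i=3,\ldots,r$, let $S_i$ be the set of outcomes of $s$ uniform draws from $V_i$, all draws being independent. Then
\begin{equation} \label{box}
\prob{S_3\times\ldots\times S_r\subseteq L_e}\geq c^{\,s^{r-2}}=2\eta .
\end{equation}
This is the standard convexity argument of Erd\H os \cite{Erd2}. With a single draw in each part the probability is at least $c$. By Jensen's inequality, replacing the single draw in one part by $s$ independent draws turns a probability $p$ into a probability of at least $p^s$. Doing this in each of the $r-2$ parts gives \eqref{box}.

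The probability that some $S_i$ has fewer than $s$ elements is at most $rs^2/n\leq\eta$. By averaging, we can fix sets $S_3,\ldots,S_r$ of size exactly $s$ such that
$$
E'\df\{e\in E: S_3\times\ldots\times S_r\subseteq L_e\}
$$
has at least $\eta|E|\geq\frac{\eta|U|t}{2r}$ elements.

We estimate half of this quantity in two ways. First,
$$
\frac{\eta|U|t}{4r}\geq\frac{\eta C}{4r}|U|n^{1-1/s}>(s-1)^{1/s}|U|n^{1-1/s}.
$$
Second, since $|U|>t/2$ and $2-2/s\geq 1$,
$$
\frac{\eta|U|t}{4r}\geq\frac{\eta t^2}{8r}\geq\frac{\eta C^2}{8r}\,n>(s-1)n .
$$
By Proposition \ref{KST}, $E'$ contains a complete bipartite graph with sides $S_1\subseteq U$ and $S_2\subseteq V_2$ of size $s$. Every tuple in $S_1\times\ldots\times S_r$ is an IT of $G$, so $S_1\cup\ldots\cup S_r$ is independent. This completes the proof of Theorem \ref{main}.

\section{Conclusion} \label{concl}

Together with \cite{BES,TaZ}, our results settle Problem \ref{p1} for every $r$. The order of magnitude is $tn^{r-1}$ for even $r$, $t^2n^{r-2}$ for odd $r\geq 5$, and $t^3$ for $r=3$. Together with \cite{KST,DiI,TaZ}, they also show that $t=O(n^{1-1/s})$ suffices in Problem \ref{p2} for every $r$. We have shown this to be optimal only for $s=2,3$; for $s\geq 4$, optimality is open already when $r=2$.

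We have not determined the leading constant in Problem \ref{p1}. By \eqref{gap}, one can take $m=O(r^2\log r)$ in \eqref{m}, so our proof gives $c_r=r^{-O(r)}$. It would be interesting to know whether $c_r=2^{-O(r)}$ is possible. Finding the exact constant, even for $r=5$, seems to require a description of the nearly extremal graphs, which our argument avoids.

\begin{thebibliography}{CHL+24}

\bibitem[BES75]{BES}
B.~Bollob\'as, P.~Erd\H os, and E.~Szemer\'edi.
On complete subgraphs of $r$-chromatic graphs.
{\em Discrete Math.}, 13:97--107, 1975.

\bibitem[Bro66]{Bro}
W.~G. Brown.
On graphs that do not contain a Thomsen graph.
{\em Canad. Math. Bull.}, 9:281--285, 1966.

\bibitem[CHL+24]{CHL}
Y.~Chen, J.~He, A.~Lo, C.~Luo, J.~Ma, and Y.~Zhao.
Complete tripartite subgraphs of balanced tripartite graphs with large minimum degree.
arXiv:2411.19773, 2024.

\bibitem[DI24]{DiI}
F.~Di Braccio and F.~Illingworth.
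The Zarankiewicz problem on tripartite graphs.
arXiv:2412.03505, 2024.

\bibitem[Erd64]{Erd2}
P.~Erd\H os.
On extremal problems of graphs and generalized graphs.
{\em Israel J. Math.}, 2:183--190, 1964.

\bibitem[Erd72]{Erd}
P.~Erd\H os.
Unsolved problems.
In {\em Combinatorics (Proc. Conf. Combinatorial Math., Oxford)}, 1972.

\bibitem[FX26]{FaX}
C.~Fang and R.~Xu.
On the minimum number of triangles in balanced tripartite graphs with large minimum degree.
arXiv:2609.20590, 2026.

\bibitem[FW23]{FoW}
J.~Fox and Y.~Wigderson.
Minimum degree and the graph removal lemma.
{\em J. Graph Theory}, 102:648--665, 2023.

\bibitem[Hax95]{Hax1}
P.~E. Haxell.
A condition for matchability in hypergraphs.
{\em Graphs Combin.}, 11:245--248, 1995.

\bibitem[Hax01]{Hax2}
P.~E. Haxell.
A note on vertex list colouring.
{\em Combin. Probab. Comput.}, 10:345--347, 2001.

\bibitem[HS06]{HaS}
P.~Haxell and T.~Szab\'o.
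Odd independent transversals are odd.
{\em Combin. Probab. Comput.}, 15:193--211, 2006.

\bibitem[Jin92]{Jin1}
G.~Jin.
Complete subgraphs of $r$-partite graphs.
{\em Combin. Probab. Comput.}, 1:241--250, 1992.

\bibitem[Jin98]{Jin2}
G.~Jin.
The number of complete subgraphs of equi-partite graphs.
{\em Discrete Math.}, 186:157--165, 1998.

\bibitem[KST54]{KST}
T.~K\H ov\'ari, V.~T. S\'os, and P.~Tur\'an.
On a problem of K.~Zarankiewicz.
{\em Colloq. Math.}, 3:50--57, 1954.

\bibitem[Raz11]{Raz}
A.~A. Razborov.
On the Fon-der-Flaass interpretation of extremal examples for Tur\'an's $(3,4)$-problem.
{\em Proc. Steklov Inst. Math.}, 274:247--266, 2011.

\bibitem[ST06]{SzT}
T.~Szab\'o and G.~Tardos.
Extremal problems for transversals in graphs with bounded degree.
{\em Combinatorica}, 26:333--351, 2006.

\bibitem[TZ25]{TaZ}
Y.~Tang and Y.~Zhao.
Number of independent transversals in multipartite graphs.
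arXiv preprint, 2025.

\end{thebibliography}

\end{document}
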